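# The price of one-sidedness in the general dynamic factor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic principal components recover the common component of a large panel of time series, but they use future observations. Existing one-sided methods assume a finite-dimensional factor space or rational filters. We remove these assumptions, for panels of scalar or functional series, and determine the optimal error. With $N$ series and $T$ dates, the minimax mean squared error per series at the last date has order $(\log N)/N+m_T/T$, where $m_T$ is the effective memory of the loadings. For polynomially decaying loadings the first term has sharp constant $\sigma^2q$, where $q$ is the number of shocks and $\sigma^2$ bounds the idiosyncratic spectrum. An explicit estimator attains the rate without knowing $q$ or the memory. It needs no eigengap, pervasiveness or invertibility condition, and no relation between $N$ and $T$. We also show that the analogous statement for forecasting is false.

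## 1. The problem and previous results

Let $x_t=(x_{1t},\dots,x_{Nt})$ take values in $H=H_1\oplus\dots\oplus H_N$, where the $H_i$ are nonzero real separable Hilbert spaces. All processes are centred and have finite second moments. We write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Standard white noise has spectral density $I$.

The general dynamic factor model [1, 2] is
$$
x_t=\chi_t+\xi_t,\qquad \chi_t=\sum_{k\in\mathbb Z}B_ku_{t-k},\qquad \sum_k\|B_k\|_2^2<\infty. \tag{1}
$$
Here $u$ is a $q$-dimensional orthonormal white noise. The process $\xi$ is weakly stationary, orthogonal to $u$ at all leads and lags, and has spectral density at most $\sigma^2I$.

Projecting, at each frequency $\theta$, onto the range of $\sum_kB_ke^{-ik\theta}$ recovers $\chi_t$ with total mean squared error at most $\sigma^2q$. This filter uses future observations, so it is unavailable at the end of the sample. This is the *one-sidedness problem*. The best previous results are as follows.

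* **Two-sided estimation.** Forni, Hallin, Lippi and Reichlin [1] proved consistency of dynamic principal components. Wen and Hurvich [3] obtained rates under long memory. Both use two-sided filters.
* **Finite-dimensional factor spaces.** Static principal components [4, 5] and the distributed-lag method [6] are one-sided, but assume finitely many static factors. Tavakoli, Nisol and Hallin [7] developed the static theory for functional panels and posed the general dynamic case as an open problem.
* **Rational filters.** Forni, Hallin, Lippi and Zaffaroni [8] gave a one-sided estimator for scalar panels with infinite-dimensional factor space; see also [9, 10]. This approach assumes rational filters, finite-order autoregressions for blocks of $q+1$ common components, and linearly diverging spectral eigenvalues.
* **Existence.** Gersing [11] proved that $\chi_t$ lies in the past of the infinite panel if it is purely non-deterministic and satisfies a minimum-phase condition.

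To my knowledge, no minimax rate was known for this problem, and no one-sided estimator had an error bound for general filters.

## 2. Results

### 2.1 Known parameters

A *causal filter* is a map $(Ax)_t=\sum_{k=0}^{L-1}A_kx_{t-k}$, with $L$ finite and each $A_k$ bounded. Its risk is $R(A)=E\|\chi_t-(Ax)_t\|^2$.

**Theorem 1.**

(a) In every model (1),
$$
\inf_{A\ \mathrm{causal}}R(A)\le\sigma^2q\log\Big(1+\frac{E\|\chi_t\|^2}{\sigma^2q}\Big).
$$

(b) There is an infinite scalar panel, with $\operatorname{Var}\chi_{it}=1$ and $q$ linearly diverging spectral eigenvalues, with the following property. When $q$ divides $N$, every estimator of $(\chi_{it})_{i\le N}$ from the present and past of the entire panel has risk at least
$$\sigma^2q\log\big(1+N/(\sigma^2q)\big)-q.$$
Moreover, no $\chi_{it}$ is a function of that present and past.

Thus one-sidedness costs at most a factor of order $\log N$, and it can cost that much. Part (b) also shows why we average over series: recovery of a fixed series is impossible in general.

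Model (1) follows from a condition on the observations alone. Forni and Lippi [2] proved that an infinite scalar panel with spectral densities satisfies (1), with $\sigma$ independent of $N$, if its $q$th spectral eigenvalue diverges almost everywhere and its $(q+1)$th is essentially bounded uniformly in $N$.

The same holds for functional panels with trace-class spectral densities. Expand each $x_{it}$ in an orthonormal basis of $H_i$ to obtain a countable scalar panel. By the min–max principle, each limiting eigenvalue of either panel is the supremum of that eigenvalue over finite sets of coordinates, so [2] applies. The coordinates reassemble into elements of $H_i$ because their common and idiosyncratic variances sum to $E\|x_{it}\|^2<\infty$.

### 2.2 Unknown parameters

We observe $x_1,\dots,x_T$ and estimate $\chi_T$. We assume:

**(A1)** The pairs $(u_t,\eta_t)$ are i.i.d., where $\eta_t$ is a sequence of scalars. All coordinates $Z$ are independent, have mean $0$ and variance $1$, and satisfy $Ee^{zZ}\le e^{\nu^2z^2/2}$ for real $z$.

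**(A2)** $\chi_t=\sum_{k\ge0}B_ku_{t-k}$. We put $a(m)=N^{-1}\sum_{k\ge m}\|B_k\|_2^2$ and choose units so that $a(0)\le1$.

**(A3)** $\xi_t=\sum_{k\ge0}D_k\eta_{t-k}$, where $D_k:\ell^2\to H$ and
$$
\sum_k(1+k)^{1/2}d_k\le\Lambda,\qquad d_k=\max\big(\|D_k\|,\,N^{-1/2}\|D_k\|_2\big).
$$
The spectral density of $\xi$ is at most $\sigma^2I$, with $0<\sigma\le\Lambda$.

The loadings may have long memory, be non-invertible, or be weak at some or all frequencies. The noise may be correlated across time and across series.

**The basic construction.** Let $G\ge0$ be a finite-rank operator on $H^L$. Let $W$ be the unique block lower-triangular operator, with positive definite diagonal blocks, such that
$$W(I+G)W^*=I.$$
To construct it, choose a finite-dimensional $H_0\subset H$ with $\operatorname{ran}G\subset H_0^L$. Invert the block Cholesky factor on $H_0^L$, and take the identity on the orthogonal complement. Put $K=I-W$ and define a causal filter $A[G]$ by
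$$
A_k=\frac1L\sum_{j=k+1}^LK_{j,j-k},\qquad 0\le k<L. \tag{2}
$$

**The estimator.** Let $n=\lfloor T/4\rfloor$. Fix tuning constants $\varepsilon,\kappa$ and a maximal window length $L_*$. Put
$$\lambda_L=\varepsilon\log(1+N)+\kappa(1+NL/n).$$

1. Draw $t_0$ uniformly from $\{1,\dots,n\}$. The training sample is $x_{t_0+1},\dots,x_{t_0+n}$.
2. For each $L\le L_*$, form the block Toeplitz operator $\widehat\Gamma_L$ on $H^L$ from the uncentred training autocovariances, with divisor $n$. Let $\hat\mu_{L,j}$ be its eigenvalues. Let $P_L$ project onto the eigenspaces with eigenvalue above $\lambda_L$.
3. Let $\hat L$ be the smallest maximiser of $L^{-1}\sum_j(\hat\mu_{L,j}-\lambda_L)_+$.
4. Set $\hat A=A[NP_{\hat L}]$ and $\hat\chi_T=(\hat Ax)_T$.

Averaging over $t_0$ removes the randomisation and cannot increase the risk.

**Theorem 2.** There are $c_\nu,C_\nu>0$, depending only on $\nu$, such that the following holds. Assume (A1)–(A3) and
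$$
0<\varepsilon\le\min(1/4,\sigma^2/8),\qquad \kappa\ge C_\nu\Lambda^2/\varepsilon^2,\qquad 1/\varepsilon\le L_*\le \frac{c_\nu n}{q+\log n}.
$$
Then
$$
\frac1NE\|\hat\chi_T-\chi_T\|^2\le(1+13\varepsilon)\,\sigma^2q\,\frac{\log(1+N)}N+C\Big[\frac1N+\min_{1\le m\le\varepsilon L_*}\Big(\frac mT+a(m)\Big)\Big],
$$
where $C$ depends only on $\varepsilon,\kappa,q,\Lambda$.

The choice $L_*=\lfloor n/\log^2n\rfloor$ is admissible for all large $T$. With it, the estimator uses neither $q$ nor $a$. It is consistent as $\min(N,T)\to\infty$ whenever $\lim_m\limsup_Na(m)=0$.

The estimator commutes with permutations of the series. Hence, for an exchangeable panel with random loadings independent of the innovations, the bound holds for each individual series, with $a(m)$ replaced by its expectation.

### 2.3 Optimality

Fix $q\ge1$, $\sigma\le\Lambda$ and $\nu\ge1$. Let $\alpha$ be a nonincreasing sequence with $\alpha(0)=1$ and
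$$\rho^m\le\alpha(m)\le C_1(1+m)^{-s}$$
for some $\rho,s,C_1>0$. Let $\mathcal P(\alpha)$ be the class of models satisfying (A1)–(A3) with $a\le\alpha$. Define
$$
m_T=\min\{m\ge1:\alpha(m)\le m/T\},\qquad
\mathcal R(N,T)=\inf_{\tilde\chi}\sup_{\mathcal P(\alpha)}\frac1NE\|\tilde\chi-\chi_T\|^2,
$$
where the infimum is over all estimators based on $x_1,\dots,x_T$.

**Theorem 3.** For all sufficiently large $N$ and $T$,
$$
\boxed{\ \mathcal R(N,T)\asymp\frac{\log N}N+\frac{m_T}T\ }
$$
and the estimator above attains this rate. Moreover:

(a) If $\log\alpha(m)=o(m)$, $N\to\infty$ and $m_T/T=o((\log N)/N)$, then $\mathcal R(N,T)\sim\sigma^2q(\log N)/N$.

(b) Every function of $x_T$ alone, even one that uses the true parameters, has worst-case risk per series at least $c\,m_N/N$, for a constant $c>0$.

For geometric decay the minimax rate is $(\log N)/N+(\log T)/T$. For $\alpha(m)=(1+m)^{-s}$ it is
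$$\frac{\log N}N+T^{-s/(1+s)}.$$
The case $s=1-2d$ corresponds to long memory of order $d$. By (b), static filters cannot do better than $N^{-s/(1+s)}$, however many factors they use.

No such uniform result holds for forecasting.

**Theorem 4.** If $N\ge\max(24T+1,2\sigma^2)$, every forecast $\tilde x$ based on $x_1,\dots,x_T$ satisfies
$$
\sup_{\mathcal P(\alpha)}\frac1NE\big\|\tilde x-E(x_{T+1}\mid x_1,\dots,x_T)\big\|^2\ge\frac{\alpha(1)}8.
$$
This holds already for Gaussian models with one strong dynamic factor, one lag and i.i.d. noise.

## 3. The causal filter and the proof of Theorem 1

For a sequence $y$, write $y_{[t]}=(y_{t-L+1},\dots,y_t)$. Let $\Gamma_L^\chi$ and $\Gamma_L^\xi$ be the covariance operators of $\chi_{[t]}$ and $\xi_{[t]}$. The spectral bound gives $\Gamma_L^\xi\le\sigma^2I$.

The link between causal filtering and log-determinants is classical for white noise [12, 13]. The version below also controls operator norms, which is what allows $G$ to be estimated.

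**Lemma 5.** For $G,W,K$ and $A=A[G]$ as in (2):

(i) $W^*W=(I+G)^{-1}$. In particular, $\|W\|\le1$ and $\|K\|\le2$.

(ii) $\|K\|_2^2+\operatorname{tr}(WGW^*)\le\log\det(I+G)$.

(iii) $L\,R(A)\le\operatorname{tr}(W\Gamma_L^\chi W^*)+\operatorname{tr}(K\Gamma_L^\xi K^*)$.

(iv) $\sum_t\|(Ay)_t\|^2\le4\sum_t\|y_t\|^2$ for every $y\in\ell^2(\mathbb Z;H)$.

*Proof.* Part (i) follows from $W(I+G)W^*=I$. The same identity gives
$$KK^*+WGW^*=2I-W-W^*.$$
Take traces on $H_0^L$, and apply $1-z\le-\log z$ to the eigenvalues of each $W_{jj}$:
$$
\|K\|_2^2+\operatorname{tr}(WGW^*)=2\sum_j\operatorname{tr}(I-W_{jj})\le-2\log\det W=\log\det(I+G).
$$
This proves (ii).

Definition (2) says that
$$(Ay)_t=\frac1L\sum_{j=1}^L(Ky_{[t+L-j]})_j.$$
The $j$th block of $\chi_{[t+L-j]}$ is $\chi_t$. Therefore
$$
\chi_t-(Ax)_t=\frac1L\sum_{j=1}^L\big(W\chi_{[t+L-j]}-K\xi_{[t+L-j]}\big)_j.
$$
Convexity, stationarity and orthogonality give (iii). Convexity also gives
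$$\sum_t\|(Ay)_t\|^2\le L^{-1}\sum_t\|Ky_{[t]}\|^2\le4\sum_t\|y_t\|^2,$$
which is (iv). ∎

**Proof of Theorem 1(a).** Fix $m$ and $L$, and put $r=q(L+2m)$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\Gamma_L^\chi$. After truncation to lags $|k|\le m$, the vector $\chi_{[t]}$ lies in a fixed subspace of dimension at most $r$. Hence
$$\sum_{j>r}\mu_j\le L\sum_{|k|>m}\|B_k\|_2^2.$$
Let $\sigma^2G$ consist of the first $r$ terms of the spectral expansion of $\Gamma_L^\chi$. Lemma 5(i)–(iii) and concavity of the logarithm give
$$
\begin{aligned}
R(A[G])&\le\frac{\sigma^2}L\log\det(I+G)+\frac1L\sum_{j>r}\mu_j\\
&\le\frac{\sigma^2r}L\log\Big(1+\frac{L\,E\|\chi_t\|^2}{\sigma^2r}\Big)+\sum_{|k|>m}\|B_k\|_2^2.
\end{aligned}
$$
Let $L\to\infty$, and then $m\to\infty$. ∎

**Proof of Theorem 1(b).** For $q=1$, take the familiar example $x_{it}=u_{t-i+1}+\sigma\eta_{it}$, with independent standard Gaussian innovations. The largest spectral eigenvalue of its first $N$ series is $N+\sigma^2$.

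By time $t$, the shock $u_{t-i+1}$ has been observed exactly $i$ times in independent noise. Its conditional variance is therefore $\sigma^2/(\sigma^2+i)>0$. Comparison with an integral gives
$$
\sum_{i=1}^N\frac{\sigma^2}{\sigma^2+i}\ge\sigma^2\log(1+N/\sigma^2)-1.
$$
For general $q$, interleave $q$ independent copies. ∎

## 4. Proof of Theorem 2

By stationarity we may shift time by $t_0$. The training sample is then $x_1,\dots,x_n$, and the target date is uniform on $\{T-n,\dots,T-1\}$, independently of the data.

Write $y^\circ_t=y_t\mathbf 1_{\{1\le t\le n\}}$. For a square-summable sequence $y$, let $\mathcal H_L(y)$ be the operator on $\ell^2(\mathbb Z)$ whose $t$th column is $n^{-1/2}y_{[t]}$. This is a trajectory matrix of the kind used in singular spectrum analysis [14]. It satisfies
$$
\|\mathcal H_L(y)\|_2^2=\frac Ln\sum_t\|y_t\|^2. \tag{3}
$$
Put
$$X_L=\mathcal H_L(x^\circ),\qquad S_L=\mathcal H_L(\chi^\circ),\qquad Z_L=\mathcal H_L(\xi^\circ),$$
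and $\widehat\Gamma_L^y=\mathcal H_L(y^\circ)\mathcal H_L(y^\circ)^*$. Then $X_L=S_L+Z_L$ and $\widehat\Gamma_L=X_LX_L^*$.

### Step 1. Concentration

We use the moment form of the Hanson–Wright inequality [15]. If $\eta$ has independent coordinates as in (A1), then for $p\ge1$,
$$
\|\eta^{\mathsf T}M\eta-E\eta^{\mathsf T}M\eta\|_{L^p}\lesssim_\nu\sqrt p\,\|M\|_2+p\|M\|.
$$
By truncation, this also holds for countably many coordinates and finite-rank $M$.

**Lemma 6.** Let $y$ be an $\mathbb R^d$-valued stationary linear process with innovations as in (A1) and spectral density at most $\tau I$. Let $n\ge3$, $L\le n$ and $\delta=L(d+\log n)/n$. Then $E\widehat\Gamma_L^y\le\tau I$, and
$$
\big\|\,\|\widehat\Gamma_L^y-E\widehat\Gamma_L^y\|\,\big\|_{L^{\log n}}\lesssim_\nu\tau(\sqrt\delta+\delta).
$$

*Proof.* The covariance of $y^\circ_{[t]}$ is at most $\tau\Pi_t$, where $\Pi_t$ projects onto the blocks with dates in $[1,n]$. Since $\sum_t\Pi_t=nI$, the first claim follows.

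Define
$$
\hat f(\theta)=\frac1n\sum_{\substack{1\le t,t'\le n\\|t-t'|<L}}e^{-i(t-t')\theta}y_ty_{t'}^{\mathsf T},\qquad g=\hat f-E\hat f.
$$
The matrix $\widehat\Gamma_L^y-E\widehat\Gamma_L^y$ is a compression of the convolution operator with symbol $g$. Its norm is thus at most $\sup_\theta\|g(\theta)\|$.

By Bernstein's inequality for trigonometric polynomials, this supremum is at most twice the maximum over $8L$ equally spaced frequencies. At each frequency, $\|g(\theta)\|\le2\max_v|v^*g(\theta)v|$, where $v$ ranges over a $1/4$-net of the unit sphere of $\mathbb C^d$ of size at most $9^{2d}$.

Fix $\theta$ and $v$. The map from the innovations to $(v^*y_t)_{1\le t\le n}$ has squared norm at most $\tau$. The band matrix of weights in $\hat f$ has operator norm at most $2L/n$ and Hilbert–Schmidt norm at most $\sqrt{2L/n}$. Hanson–Wright with $p=d+\log n$ gives
$$\|v^*g(\theta)v\|_{L^p}\lesssim_\nu\tau(\sqrt\delta+\delta).$$
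Taking the maximum over the grid and the net costs a factor $(8L\,9^{2d})^{1/p}$, which is bounded. ∎

Define the event
$$
\mathcal E=\Big\{\|Z_L\|\le\tfrac\varepsilon6\sqrt{\lambda_L}\ \text{ for all }L\le L_*\Big\}\cap\Big\{\widehat\Gamma^u_{2L_*}\ge\tfrac12I\Big\}.
$$

**Lemma 7.** For suitable $C_\nu$ and $c_\nu\le1/2$, we have $\Pr(\mathcal E^c)\le n^{-2}$.

*Proof.* Let $Q=\sum_{k:d_k>0}D_kD_k^*/d_k$. Then $\|Q\|\le\Lambda$ and $\operatorname{tr}Q\le N\Lambda$. By Cauchy–Schwarz, the spectral density of $\xi$ is at most $\Lambda Q$.

List the positive eigenvalues of $Q$ in decreasing order and split them into consecutive groups of $N$, with a shorter last group if necessary. Let $\tau_j$ be the largest eigenvalue in group $j$. Each $\tau_j$ after the first is at most the average of the preceding group. Hence
$$\sum_j\tau_j\le\|Q\|+N^{-1}\operatorname{tr}Q\le2\Lambda.$$

Let $\xi^{(j)}$ be the projection of $\xi$ onto the eigenvectors of group $j$. It has dimension at most $N$ and spectral density at most $\Lambda\tau_jI$. Also $\|Z_L\|^2\le\sum_j\|\widehat\Gamma_L^{\xi^{(j)}}\|$. Lemma 6, Minkowski's inequality and $L\log n\le n$ give
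$$
\big\|\,\|Z_L\|^2\big\|_{L^{\log n}}\lesssim_\nu\Lambda^2(1+NL/n).
$$
A random variable exceeds $e^3$ times its $L^{\log n}$ norm with probability at most $n^{-3}$. For large $C_\nu$, each condition on $Z_L$ therefore fails with probability at most $n^{-3}$.

Finally, $E\widehat\Gamma^u_{2L_*}=I$, and Lemma 6 applies to $u$ with $\delta\le2c_\nu$. For small $c_\nu$, the condition on $u$ also fails with probability at most $n^{-3}$. A union bound completes the proof. ∎

### Step 2. Selecting the window and the rank

The argument is of the type used for penalised reduced-rank regression [16]. Identity (3) makes different window lengths comparable.

For a Hilbert–Schmidt operator $Y$ with singular values $s_j(Y)$, put
$$
\varphi_L(Y)=\min_M\big(\|Y-M\|_2^2+\lambda_L\operatorname{rank}M\big)=\sum_j\min\big(s_j(Y)^2,\lambda_L\big).
$$
The minimum is attained by keeping the singular values above $\sqrt{\lambda_L}$. For $Y=X_L$ this gives $M=P_LX_L$. Define
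$$
\Phi_L=\frac{\varphi_L(S_L)}L,\qquad F_L=\frac{\|S_L-P_LX_L\|_2^2+\lambda_L\operatorname{rank}P_L}L.
$$
By definition, $\Phi_L\le F_L$.

**Lemma 8.** There is a random variable $\Delta\ge0$ with $E\Delta\le\sigma^2/\varepsilon$ such that, on $\mathcal E$,
$$F_{\hat L}\le(1+6\varepsilon)\Phi_L+4\Delta\qquad\text{for all }L\le L_*.$$

*Proof.* By (3), neither $\|X_L\|_2^2/L$ nor $\|Z_L\|_2^2/L$ depends on $L$. Therefore $\hat L$ minimises
$$\Psi_L=\big(\varphi_L(X_L)-\|Z_L\|_2^2\big)/L.$$
Let $\bar S_L$ be the thresholded minimiser in $\varphi_L(S_L)$, and put $\zeta_L=\langle S_L-\bar S_L,Z_L\rangle/L$. Using $\bar S_L$ as a competitor in $\varphi_L(X_L)$ gives
$$\Psi_L\le\Phi_L+2\zeta_L. \tag{4}$$
Expanding at the minimiser $P_LX_L$ gives
$$\Psi_L=F_L+2\zeta_L+\frac2L\langle\bar S_L-P_LX_L,Z_L\rangle.$$
The operator $\bar S_L-P_LX_L$ has rank at most $2LF_L/\lambda_L$ and Hilbert–Schmidt norm at most $2\sqrt{LF_L}$. Its trace norm is thus at most $2\sqrt2\,LF_L/\sqrt{\lambda_L}$. Since $4\sqrt2<6$, on $\mathcal E$ we obtain
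$$\Psi_L\ge(1-\varepsilon)F_L+2\zeta_L. \tag{5}$$

Conditionally on $u$, the variable $\zeta_L$ is a linear functional of $\xi^\circ$, whose covariance is at most $\sigma^2I$. By (3),
$$E(\zeta_L^2\mid u)\le\frac{\sigma^2}{L^2}\cdot\frac Ln\,\|S_L-\bar S_L\|_2^2\le\frac{\sigma^2\Phi_L}n.$$
Put $\Delta=\sum_{L\le L_*}\zeta_L^2/(\varepsilon\Phi_L)$, with $0/0=0$. Then $E\Delta\le\sigma^2/\varepsilon$ and $2|\zeta_L|\le\varepsilon\Phi_L+\Delta$. From (4) and (5),
$$
(1-2\varepsilon)F_{\hat L}-\Delta\le\Psi_{\hat L}\le\Psi_L\le(1+\varepsilon)\Phi_L+\Delta.
$$
The claim follows because $\varepsilon\le1/4$. ∎

### Step 3. The risk on an independent copy

Fix $1\le m\le\varepsilon L_*$. Put
$$
\bar\chi_t=\sum_{0\le k<m}B_ku^\circ_{t-k},\qquad V=\frac1n\sum_t\|\chi_t^\circ-\bar\chi_t\|^2.
$$
For $m\le t\le n$ the summand has expectation $Na(m)$. At most $2m$ other summands are nonzero, and each has expectation at most $N$. Hence
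$$EV\le N\big(a(m)+2m/n\big). \tag{6}$$

For every $L$, the operator $M_L=\mathcal H_L(\bar\chi)$ factors as
$$M_L=\mathcal B_L\,\mathcal H_{L+m-1}(u^\circ),$$
where $\mathcal B_L:\mathbb R^{q(L+m-1)}\to H^L$ is the block band matrix of $B_0,\dots,B_{m-1}$. By (3), $\|S_L-M_L\|_2^2=LV$.

Take $L_0=\lceil m/\varepsilon\rceil\le L_*$. Then $\operatorname{rank}M_{L_0}\le(1+\varepsilon)qL_0$, so
$$\Phi_{L_0}\le V+(1+\varepsilon)q\lambda_{L_0}. \tag{7}$$

Now work on $\mathcal E$, and write $L=\hat L$ and $P=P_{\hat L}$. The matrix $\widehat\Gamma^u_{L+m-1}$ is a principal submatrix of $\widehat\Gamma^u_{2L_*}$, so it is at least $I/2$. Splitting $\chi$ at lag $m$ gives
$$
\begin{aligned}
\operatorname{tr}\big((I-P)\Gamma_L^\chi\big)&\le2\|(I-P)\mathcal B_L\|_2^2+2LNa(m)\\
&\le4\|(I-P)M_L\|_2^2+2LNa(m)\\
&\le8\|S_L-PX_L\|_2^2+8LV+2LNa(m).
\end{aligned} \tag{8}
$$
The last line uses $(I-P)S_L=(I-P)(S_L-PX_L)$.

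Apply Lemma 5 with $G=NP$. Here $W^*W=I-P+P/(1+N)$ and $\operatorname{tr}\Gamma_L^\chi\le LN$. Thus
$$
\operatorname{tr}(W\Gamma_L^\chi W^*)\le\operatorname{tr}\big((I-P)\Gamma_L^\chi\big)+L,\qquad
\operatorname{tr}(K\Gamma_L^\xi K^*)\le\sigma^2\log(1+N)\operatorname{rank}P.
$$
Let $R(\hat A)$ denote the deterministic function $R$ evaluated at $\hat A$. Combine the last display with (8), using $8\le\sigma^2/\varepsilon$ and $\varepsilon\log(1+N)\le\lambda_L$. On $\mathcal E$ this gives
$$R(\hat A)\le\frac{\sigma^2}\varepsilon F_{\hat L}+8V+2Na(m)+1.$$
Off $\mathcal E$, Lemma 5(i) and (iii) give $R(\hat A)\le(1+4\Lambda^2)N$.

Lemma 8, (6) and (7) now yield
$$
ER(\hat A)\le(1+9\varepsilon)\frac{\sigma^2q\lambda_{L_0}}\varepsilon+C\Big(1+\frac{Nm}n+Na(m)+N\Pr(\mathcal E^c)\Big). \tag{9}
$$
By Lemma 7 and $L_0\le2m/\varepsilon$,
$$
ER(\hat A)\le(1+9\varepsilon)\sigma^2q\log(1+N)+C\big(1+Nm/n+Na(m)\big). \tag{10}
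$$

### Step 4. Dependence between the training sample and the target

Construct $(x',\chi')$ by replacing all innovations at dates $t\le n$ with independent copies. This process has the law of $(x,\chi)$ and is independent of $\hat A$. Put
$$e_t=\chi_t-(\hat Ax)_t,\qquad e_t'=\chi_t'-(\hat Ax')_t.$$
Then $E\|e_t'\|^2=ER(\hat A)$.

For $t\ge2n$, both $E\|x_t-x_t'\|^2$ and $E\|\chi_t-\chi_t'\|^2$ are at most
$$\omega=2N\big(a(n)+\Lambda^2/n\big).$$
The $n$ possible target dates together use at most $2n$ input dates, all greater than $2n$. Apply Lemma 5(iv) pathwise to $x-x'$ restricted to those dates. This gives
$$\frac1n\sum_{t=T-n}^{T-1}E\|e_t-e_t'\|^2\le2\omega+16\omega=18\omega.$$
Therefore
$$
E\|\hat\chi_T-\chi_T\|^2=\frac1n\sum_{t=T-n}^{T-1}E\|e_t\|^2\le(1+\varepsilon)ER(\hat A)+18(1+1/\varepsilon)\omega.
$$
Since $a(n)\le a(m)$ and $(1+\varepsilon)(1+9\varepsilon)\le1+13\varepsilon$, inequality (10) proves Theorem 2. ∎

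**Remark (four moments suffice for consistency).** Replace sub-Gaussianity by uniformly bounded fourth moments. Take $L_*=\lfloor n^{1/5}\rfloor$ and add $Nn^{-1/5}$ to every $\lambda_L$.

Expand a sample autocovariance $\hat\gamma_h$ of $\xi$ into time averages of $D_k\eta_{t-k}\otimes D_l\eta_{t-h-l}$. For fixed $k,l$, the centred summands are uncorrelated in $t$ and have second moments $O(N^2d_k^2d_l^2)$. Minkowski's inequality gives $E\|\hat\gamma_h-E\hat\gamma_h\|_2^2=O(N^2/n)$, and hence
$$E\|\widehat\Gamma^\xi_{L_*}-E\widehat\Gamma^\xi_{L_*}\|^2=O(N^2L_*^2/n).$$
The same argument applies to $u$. Since $\|Z_L\|\le\|Z_{L_*}\|$, Chebyshev's inequality gives $\Pr(\mathcal E^c)=O(n^{-1/5})$ when $\kappa\ge36\Lambda^2/\varepsilon^2$.

Inequality (9) and Step 4 are unchanged. For large $T$, the bound of Theorem 2 therefore holds with remainder $O\big(N^{-1}+T^{-1/5}+a(\lfloor\varepsilon L_*\rfloor)\big)$.

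## 5. Proofs of Theorems 3 and 4

We have $m_T=O(T^{1/(1+s)})$. So for large $T$ we may take $m=m_T$ and $L_*=\lfloor n/\log^2n\rfloor$ in Theorem 2. This proves the upper bound in Theorem 3. Since $\varepsilon$ is arbitrary, it also proves the upper bound in part (a).

For the lower bounds, choose a unit vector in each $H_i$, which embeds $\mathbb R^N$ in $H$. We use standard Gaussian shocks and i.i.d. noise $\xi_t\sim\mathcal N(0,\sigma^2I_N)$. Minimality of $m_T$, together with $\alpha(0)=1$, gives
$$\alpha(m_T-1)\ge\frac{m_T}{2T}. \tag{11}$$

### The term $(\log N)/N$

Let $E_0,\dots,E_{J-1}:\mathbb R^q\to\mathbb R^N$ be isometries with orthogonal ranges, where $qJ\le N$. Put $B_k=\sigma\sqrt{\beta_k}\,E_k$ for $k<J$, and $B_k=0$ otherwise.

Up to time $T$, the shock $u_{T-k}$ is observed only through $E_j^*x_{T-k+j}$ for $0\le j\le k$. Even with known parameters and the infinite past, the least possible total error is therefore
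$$
\sigma^2q\sum_{k<J}\frac{\beta_k}{1+\beta_0+\dots+\beta_k}. \tag{12}
$$
Fix $\gamma>0$ and choose $1+\beta_0+\dots+\beta_k=e^{\gamma(k+1)}$. Then (12) equals $\sigma^2qJ(1-e^{-\gamma})$. The model belongs to $\mathcal P(\alpha)$ if $\sigma^2qe^{\gamma J}\le N\alpha(J)$.

Suppose $\alpha(m)\ge ce^{-bm}$ for all $m$. Then for large $N$ we may take
$$J=\Big\lfloor\frac{\log(cN/(\sigma^2q))}{\gamma+b}\Big\rfloor.$$
Uniformly in $T$, this yields
$$
\mathcal R(N,T)\ge(1-o(1))\,\frac{1-e^{-\gamma}}{\gamma+b}\cdot\frac{\sigma^2q\log N}N.
$$
Suitable $b,c$ always exist because $\alpha(m)\ge\rho^m$. If $\log\alpha(m)=o(m)$, then $b$ can be arbitrarily small. Letting $b\to0$ and then $\gamma\to0$ completes the proof of (a).

### Static estimators

In the same construction, take $J=m_N=o(N)$ and $\beta_k=\beta=1/(2q\sigma^2)$. By (11), with $N$ in place of $T$, the model belongs to $\mathcal P(\alpha)$. Given only $x_T$, each shock is observed once. The least total error is then $\sigma^2qJ\beta/(1+\beta)$, which proves (b).

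### The term $m_T/T$

Let $m=m_T$, $p=qm$ and $U_t=(u_t,\dots,u_{t-m+1})\in\mathbb R^p$. Take $\chi_{it}=\langle b_i,U_t\rangle$. Give the coordinates of the $b_i$ independent priors with density
$$\delta^{-1}\cos^2\big(\pi z/(2\delta)\big)\quad\text{on }[-\delta,\delta],\qquad \delta^2=\frac1{2qT}.$$
By (11), all these models belong to $\mathcal P(\alpha)$. Each prior has Fisher information $\pi^2/\delta^2$.

Reveal $u$ to the estimator. Apply the van Trees inequality [17] to $b_i$ in the direction $U_T$. It bounds the conditional Bayes risk for $\langle b_i,U_T\rangle$ below by $\|U_T\|^4/\mathcal I$, where
$$\mathcal I=\sigma^{-2}\sum_{t=1}^T\langle U_t,U_T\rangle^2+\pi^2\delta^{-2}\|U_T\|^2$$
is the sum of the data and prior informations in that direction.

We have $E\langle U_t,U_T\rangle^2=p$ for $t\ne T$, and $E\|U_T\|^4=p^2+2p$. By Cauchy–Schwarz and $p\le qT$,
$$
E\frac{\|U_T\|^4}{\mathcal I}\ge\frac{p^2}{E\mathcal I}=\frac p{\sigma^{-2}(T+p+1)+2\pi^2qT}\ge c\,\frac{m_T}T.
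$$
This holds for every $i$. The larger of the two lower bounds on $\mathcal R(N,T)$ is at least half their sum, so Theorem 3 follows. ∎

### Proof of Theorem 4

We use three elementary facts about the squared Hellinger distance $h^2=\int(\sqrt{p_+}-\sqrt{p_-})^2$. It is subadditive over product measures. For the pair $\mathcal N(\pm\mu,I)$ it is at most $\|\mu\|^2$. Finally, if $S$ is a uniform sign and $Y$ has conditional densities $p_\pm$, then
$$
E\big[E(S\mid Y)^2\big]=\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le h^2. \tag{13}
$$

Let $d=N-1$, and let $f_0,\dots,f_d$ be an orthonormal basis of $\mathbb R^N$. Use a single shock, giving any others zero loadings. For signs $s_1,\dots,s_d$, put
$$
\chi_t=\frac\sigma{\sqrt d}\sum_{j=1}^ds_jf_j\,u_t+\sqrt{N\alpha(1)/2}\;f_0\,u_{t-1}.
$$
These models belong to $\mathcal P(\alpha)$ because $N\ge2\sigma^2$. When the signs are known, the conditional variance of $u_T$ given the sample is $1/2$.

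Set $\tilde u=\langle\tilde x,f_0\rangle/\sqrt{N\alpha(1)/2}$. Projecting onto $f_0$ shows that, in each of these models, the loss in the theorem is at least
$$\frac{\alpha(1)}2\Big(E(\tilde u-u_T)^2-\frac12\Big). \tag{14}$$

Now draw the signs independently and uniformly. For $j\ge1$, the variable $y_{jt}=\langle x_t,f_j\rangle/\sigma$ equals $s_ju_t/\sqrt d$ plus standard Gaussian noise. Reveal $|u_T|$ and all $u_t$ with $t<T$. The $f_0$-coordinates of the sample then carry no further information.

Given the revealed variables and the observations before time $T$, the signs $s_j$ are independent, with conditional means $w_j$. By (13), $Ew_j^2\le T/d$.

Put $\mu=|u_T|/\sqrt d$, and let $p_0$ be the density of the equal mixture of $\mathcal N(\pm\mu,1)$. Conditionally also on the sign of $u_T$, the $y_{jT}$ are independent, with densities
$$p_0(y)\big(1\pm w_j\tanh(\mu y)\big).$$
For $|z|\le1$ we have $(\sqrt{1+z}-\sqrt{1-z})^2\le2z^2$. Also $\int\tanh^2(\mu y)\,p_0(y)\,dy\le\mu^2$, by (13). The two product laws therefore satisfy $h^2\le2\mu^2\sum_jw_j^2$.

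Apply (13) to the sign of $u_T$. Since $u_T$ is independent of the $w_j$, the posterior mean of $u_T$ has second moment at most
$$\frac{2\,Eu_T^4}d\sum_jEw_j^2\le\frac{6T}d\le\frac14.$$
Thus $E(\tilde u-u_T)^2\ge3/4$ on average over the signs, and (14) proves the theorem. ∎

## References

1. M. Forni, M. Hallin, M. Lippi, L. Reichlin. The generalized dynamic-factor model: identification and estimation. *Rev. Econ. Stat.* 82 (2000).
2. M. Forni, M. Lippi. The generalized dynamic factor model: representation theory. *Econometric Theory* 17 (2001).
3. Q. Wen, C. M. Hurvich. Long memory in intrinsically dynamic factor models. arXiv:2605.24156.
4. J. Stock, M. Watson. Forecasting using principal components from a large number of predictors. *JASA* 97 (2002).
5. J. Bai, S. Ng. Determining the number of factors in approximate factor models. *Econometrica* 70 (2002).
6. P. Gersing. A distributed lag approach to the generalized dynamic factor model. arXiv:2410.20885.
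7. S. Tavakoli, G. Nisol, M. Hallin. Factor models for high-dimensional functional time series. arXiv:1905.10325.
8. M. Forni, M. Hallin, M. Lippi, P. Zaffaroni. Dynamic factor models with infinite-dimensional factor spaces: one-sided representations. *J. Econometrics* 185 (2015). Dynamic factor models with infinite-dimensional factor space: asymptotic analysis. *J. Econometrics* 199 (2017).
9. M. Barigozzi, M. Hallin. Generalized dynamic factor models and volatilities: consistency, rates, and prediction intervals. arXiv:1811.10045.
10. M. Barigozzi, M. Hallin, M. Luciani, P. Zaffaroni. Inferential theory for generalized dynamic factor models. *J. Econometrics* 239 (2024).
11. P. Gersing. On the existence of one-sided representations for the generalised dynamic factor model. arXiv:2410.18159.
12. M. Yovits, J. Jackson. Linear filter optimization with game theory considerations. *IRE National Convention Record* (1955).
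13. D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51 (2005).
14. A. Agarwal, A. Alomar, D. Shah. On multivariate singular spectrum analysis: tensor and matrix variants. arXiv:2006.13448.
15. M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18 (2013).
16. F. Bunea, Y. She, M. Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. *Ann. Statist.* 39 (2011).
17. R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).
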